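\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\ep}{\epsilon}
\newcommand{\hL}{\hat{L}}
\newcommand{\tm}{\tilde{m}}
\begin{document}
\begin{titlepage}

\vskip.5cm
\begin{center}
{\huge{\bf Large quark flavour conserving violations of the lepton number}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1.5cm

\begin{abstract}
In supersymmetric models with an abelian family symmetry, lepton number violating couplings are known to conserve quark flavour when they are proportional to the Yukawa couplings. The neutrino masses then force them to be minute. We show that with two $U(1)$ factors a coupling $\lambda'_{i11}$ can conserve quark flavour without any such proportionality. The lepton-Higgs mixing is then the product of $\lambda'_{i11}$ and the down quark Yukawa coupling $y_d$, instead of their ratio. At fixed neutrino mass the coupling is larger by $1/y_d^2\sim 10^8$, and it can be of order one. For any number of $U(1)$ factors we derive an upper bound on this enhancement and a lower bound on the accompanying flavour violation, and we give a model which reaches both. With couplings of order one, its mixed anomalies cancel by the Green-Schwarz mechanism with the minimal particle content, and the proton is stable.
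\end{abstract}

\vfill
\end{titlepage}

Searches for R-parity violation are commonly interpreted in terms of one sizeable coupling, such as $\lambda'_{i11}L_iQ_1D_1$, written in the basis of quark mass eigenstates \cite{review}. A theory of flavour has two reasons to object. The rotation to the mass basis should spread the coupling over the other families, in conflict with $K$--$\bar K$ mixing. Moreover, a symmetry which allows both $L_iQ_1D_1$ and $H_dQ_1D_1$ also allows $L_i$ to mix with $H_d$, and this gives a mass to a neutrino.

Bin\'etruy, Dudas, Lavignac and Savoy \cite{BDLS} found that an abelian family symmetry \cite{FN} can answer the first objection. If the couplings $\lambda'$ are generated by the lepton-Higgs mixing, they are proportional to the down quark Yukawa matrix $\lambda^D$ and conserve quark flavour. The price is the relation
\begin{equation}
m_\nu\sim m_0\left(\lambda'_{ijj}/y_j\right)^2 , \label{old}
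\end{equation}
where $y_j$ are the singular values of $\lambda^D$ and $m_0$ is a seesaw scale of order $m_Z^2\cos^2\beta$ over a gaugino mass. With present neutrino masses it leaves very little room for $\lambda'$ \cite{review}. Larger couplings have been sought with a single $U(1)$ \cite{ELR}. However, the systematic studies \cite{JVV,MNRV} of realistic textures with integer charges found that, once bilinear terms and kaon mixing are taken into account, the operators $LQD$ must be absent or negligible in the charge basis. Several abelian factors have also been used in models without R-parity, with the aim of suppressing the trilinear couplings \cite{BGNN,Monteux}.

In this paper we replace (\ref{old}) by
\begin{equation}
m_\nu\sim m_0\left(\lambda'_{i11}\,y_1\right)^2 , \label{new}
\end{equation}
while keeping quark flavour conserved to an accuracy $|V_{td}V_{ts}|$ between the first two families. We first show, for any number of $U(1)$ factors, that neither property can be improved without cancellations. We then obtain both in a $U(1)\times U(1)$ model. Its quark sector uses the quark-squark alignment mechanism of \cite{NS}. The idea of using that mechanism to make a lepton-quark coupling diagonal is due to Baver and Leurer \cite{BL}. They applied it to an additional leptoquark and imposed lepton and baryon number, so that the conflict with neutrino masses did not arise. We impose neither. Baryon number is left aside until the end, where anomaly cancellation will protect the proton.

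\vskip .5cm
Let the family group be $U(1)^n$. The $a$-th factor is broken by one field $\theta_a$, of charge $-1$ under this factor and neutral under the others, with $\langle\theta_a\rangle/M_F\sim\ep^{w_a}$, $w_a>0$ and $\ep\simeq0.2$. For a charge vector $x$ we define
\begin{equation}
|x|=\sum_a w_a|x_a| ,
\end{equation}
and we write $x\ge0$ if no component is negative. An operator of integer charge $x$ appears in the K\"ahler potential with a coefficient of order $\ep^{|x|}$. It appears in the superpotential with a coefficient of this order if $x\ge0$, and is absent otherwise. Orders of magnitude refer to $\ep\to0$ at fixed, generic coefficients: $O(\ep^k)$ is an upper bound and $\sim\ep^k$ is the exact order. Terms suppressed by $\tm/M_F$, where $\tm$ is the supersymmetry breaking scale, are neglected. We require a realistic quark sector,
\begin{equation}
y_t\sim1,\quad y_c\sim\ep^4,\quad y_u\sim\ep^8,\quad \frac{y_1}{y_2}\sim\frac{y_2}{y_3}\sim\ep^2,\quad
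V_{us}\sim\ep,\quad V_{ts}\sim\ep^2,\quad V_{td}\sim\ep^3 . \label{real}
\end{equation}

There are four doublets $\hL_\alpha$ of hypercharge $-1$, with charges $l_\alpha$ ($\alpha=0,\dots,3$). The charges of the other fields are denoted by lower case letters. The superpotential is
\begin{equation}
W=\mu_\alpha\hL_\alpha H_u+(\Lambda_\alpha)_{jk}\hL_\alpha Q_jD_k
+\lambda^E_{\alpha\beta k}\hL_\alpha\hL_\beta E_k+\lambda^U_{jk}Q_jH_uU_k . \label{W}
\end{equation}
As in \cite{BDLS}, the bilinear terms come from the K\"ahler potential \cite{GM}. Thus each $n_\alpha=l_\alpha+h_u$ has a negative component, and
\begin{equation}
\mu_\alpha\sim\tm\,\ep^{|n_\alpha|},\qquad B_\alpha\sim\tm^2\ep^{|n_\alpha|},\qquad
m^2_{\alpha\beta}\sim\tm^2\ep^{|l_\alpha-l_\beta|} , \label{soft}
\end{equation}
where $B_\alpha$ multiplies the scalar bilinear $\hL_\alpha H_u$. We take $|n_0|<|n_i|$ for $i=1,2,3$.

The kinetic terms fill the zeroes of the superpotential, and we need to control this effect. Call a matrix acting on fields of charges $\phi_a$ {\em admissible} if its entries are $O(\ep^{|\phi_a-\phi_b|})$. The K\"ahler metrics are admissible. By the triangle inequality, so is a product of admissible matrices. The inverse and the square root of a positive admissible matrix with eigenvalues of order one are polynomials in that matrix with bounded coefficients, so they are admissible too. Canonical normalization therefore acts on each index by an admissible matrix, after which every coupling of charge $x$ is still $O(\ep^{|x|})$. In perturbation theory, supersymmetric running only changes the metrics, by matrices built from these couplings, and these are again admissible. Our results can thus be read at the scale $\tm$. We do not include finite threshold corrections at that scale.

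The vacuum values $v_\alpha=\langle\hL^0_\alpha\rangle$ solve ${\cal M}^2_{\alpha\beta}v_\beta=B^*_\alpha v_u$. Here ${\cal M}^2$ is the sum of $m^2$, of $\mu_\alpha^*\mu_\beta$ and of a $D$-term proportional to the identity. We take its eigenvalues to be positive and of order $\tm^2$. Since ${\cal M}^2/\tm^2$ is admissible, $v_\alpha/v_u\sim\ep^{|n_\alpha|}$. The coefficients of $B_\alpha$ and $\mu_\alpha$ are independent, so the components of the misalignment between ${\bf v}$ and $\boldsymbol\mu$ are
\begin{equation}
\xi_i\sim\ep^{|n_i|-|n_0|},\qquad \xi^2\equiv\sum_i|\xi_i|^2,\qquad \tan\beta\sim\ep^{-|n_0|} . \label{xi}
\end{equation}
This is the estimate of \cite{BGNN,BDLS}, written for $n$ factors. One neutrino receives the tree-level mass \cite{HS,BGNN,BDLS}
\begin{equation}
m_\nu\simeq m_0\,\xi^2,\qquad m_0\simeq\frac{m_Z^2\cos^2\beta}{M},\qquad
\frac1M=\frac{s_w^2}{M_1}+\frac{c_w^2}{M_2} . \label{tree}
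\end{equation}
The Higgs doublet lies along the unit vector $\hat v={\bf v}/v_d$, and the leptons along three orthonormal vectors $f_i$ orthogonal to it. With canonical fields,
\begin{equation}
\lambda^D=\sum_\alpha\hat v^\alpha\Lambda_\alpha,\qquad \lambda'_i=\sum_\alpha f_i^\alpha\Lambda_\alpha , \label{phys}
\end{equation}
where $\lambda'_i$ is the matrix with entries $\lambda'_{ijk}$.

\vskip .5cm
Let $x_{jk}=l_0+q_j+d_k$ and $\delta_i=l_i-l_0$. Before normalization, $(\Lambda_i)_{jk}$ is present if and only if $x_{jk}+\delta_i\ge0$. Three patterns should be distinguished.

\vskip .3cm
(I) $\delta_i\ge0$.\\
\noindent Each Yukawa entry has a partner in $\Lambda_i$, smaller by $\ep^{|\delta_i|}$ and with an unrelated coefficient. The rotations which diagonalize $\lambda^D$ have no reason to diagonalize it.

\vskip .3cm
(II) No $x_{jk}+\delta_i$ is $\ge0$.\\
\noindent If this holds for the three leptons, all the matrices in (\ref{phys}) are multiples of one another. This is the alignment of \cite{BDLS}, and it leads to (\ref{old}).

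\vskip .3cm
(III) $\delta_i$ has a negative component, but some entries survive.\\
\noindent Split $\delta_i=\delta^+-\delta^-$ into its positive and negative parts. A surviving entry with $x_{jk}\ge0$ obeys
\begin{equation}
(\Lambda_i)_{jk}/(\Lambda_0)_{jk}\sim\ep^{|\delta^+|-|\delta^-|}=\ep^{|\delta_i|}\,\ep^{-2|\delta^-|} .
\end{equation}
The mixing sees the sum of $|\delta^+|$ and $|\delta^-|$, whereas the holomorphic coupling sees their difference. Survival requires $\delta^-\le x_{jk}$, so the gain is greatest for $\delta^-=x_{11}$. With one $U(1)$ such a coupling is spread over the second family, with $\lambda'_{i12}\lambda'_{i21}\sim\ep^2\lambda'^{\,2}_{i11}$ in the standard texture \cite{JVV}. This is why the case has been discarded. It is the one that we shall use.

\vskip .5cm
We begin with the limit on the size of the couplings. {\em For any charges, the couplings in the down quark mass basis satisfy}
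\begin{equation}
\Big|\sum_j\lambda'_{ijj}\,y_j\Big|=O(\xi) . \label{ceiling}
\end{equation}
To see this, consider $G_{\alpha\beta}={\rm tr}\,\Lambda_\alpha\Lambda_\beta^\dagger$. This is the combination which mixes leptons and Higgs fields in the one-loop running \cite{RG}. Each of its terms is $O(\ep^{|l_\alpha+q_j+d_k|+|l_\beta+q_j+d_k|})$, so $G$ is admissible. Since $\hat v^\beta=O(\ep^{|n_\beta|-|n_0|})$, the triangle inequality gives $(G\hat v^*)_\alpha=O(\ep^{|n_\alpha|-|n_0|})$, which is $O(\xi)$ for $\alpha\neq0$. Orthogonality to $\hat v$ gives $f_i^0=O(\xi)$. Hence ${\rm tr}\,\lambda'_i\lambda^{D\dagger}=\sum_\alpha f_i^\alpha(G\hat v^*)_\alpha=O(\xi)$, which is (\ref{ceiling}).

Unless its three terms cancel, (\ref{ceiling}) means that $\lambda'_{ijj}$ is at most of order $\xi/y_j$. The largest value is allowed for the down quark, and corresponds to (\ref{new}).

\vskip .5cm
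We turn to the accuracy of flavour conservation. {\em Suppose that $\lambda'_{i11}$ is the largest entry of $\lambda'_i$ in the mass basis, and that $\lambda'_{i12}$, $\lambda'_{i21}$ and $\lambda'_{i13}$ are all much smaller than $\ep^3\lambda'_{i11}$. Then, for any charges and generic K\"ahler coefficients, the following ratios are at least of the order shown:}
\begin{equation}
\frac{\lambda'_{i21}}{\lambda'_{i11}}:\ \ep^5,\qquad
\frac{\lambda'_{i12}}{\lambda'_{i11}}:\ \ep^7,\qquad
\frac{\lambda'_{i31}}{\lambda'_{i11}}:\ \ep^3,\qquad
\frac{\lambda'_{i13}}{\lambda'_{i11}}:\ \ep^7 . \label{floor}
\end{equation}
These orders are those of $V_{td}V_{ts}$, $(m_d/m_s)V_{td}V_{ts}$, $V_{td}$ and $(m_d/m_b)V_{td}$. The same values bound the squark mixing angles in alignment models \cite{NR}. The argument is a version of the radiative misalignment familiar from models with two Higgs doublets \cite{2HDM}.

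Whatever the charges, $X_0=\lambda^U\lambda^{U\dagger}$ is admissible. The symmetry therefore allows us to replace the canonical metric of the $Q_j$ by $1-2\kappa X_0$, with $\kappa$ in an interval of order one. The couplings are then multiplied on the left by $N=(1-2\kappa X_0)^{-1/2}$. As $dN/d\kappa=XN$, with $X=NX_0N$ the new value of $\lambda^U\lambda^{U\dagger}$, we have
\begin{equation}
d\lambda^D/d\kappa=X\lambda^D,\qquad d\lambda'/d\kappa=X\lambda' ,
\end{equation}
where we drop the lepton index. In the mass basis $dy_j/d\kappa=X_{jj}y_j$. The left rotation which keeps $\lambda^D\lambda^{D\dagger}$ diagonal is generated by $A_{jk}=X_{jk}(y_j^2+y_k^2)/(y_k^2-y_j^2)$ and $A_{jj}=0$. The matrix $R=\lambda'(\lambda^D)^{-1}$ is insensitive to right rotations and obeys $dR/d\kappa=[X-A,R]$. With $\lambda'_{jk}=R_{jk}y_k$ this becomes
\begin{equation}
\frac{d\lambda'_{jk}}{d\kappa}=X_{jj}\lambda'_{jk}
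+\sum_{m\neq j}\frac{2y_j^2X_{jm}}{y_j^2-y_m^2}\,\lambda'_{mk}
+\sum_{m\neq k}\lambda'_{jm}\,\frac{2y_my_kX_{mk}}{y_k^2-y_m^2} . \label{flow}
\end{equation}
As a check, the off-diagonal entries are not generated when $\lambda'\propto\lambda^D$.

The top quark dominates $X$, so (\ref{real}) gives $X_{21}\sim\ep^5$, $X_{31}\sim\ep^3$ and $X_{32}\sim\ep^2$. Using that $\lambda'_{11}$ is the largest entry, we find
\begin{align}
d\lambda'_{21}/d\kappa&=X_{22}\lambda'_{21}+2X_{21}\lambda'_{11}+O(\ep^6\lambda'_{11}) ,\nonumber\\
d\lambda'_{12}/d\kappa&=X_{11}\lambda'_{12}+2(y_1/y_2)X_{12}\lambda'_{11}+O(\ep^4\lambda'_{13})+O(\ep^9\lambda'_{11}) ,\nonumber\\
d\lambda'_{31}/d\kappa&=X_{33}\lambda'_{31}+2X_{31}\lambda'_{11}+O(\ep^2\lambda'_{21})+O(\ep^7\lambda'_{11}) ,\nonumber\\
d\lambda'_{13}/d\kappa&=X_{11}\lambda'_{13}+2(y_1/y_3)X_{13}\lambda'_{11}+O(\ep^4\lambda'_{12})+O(\ep^9\lambda'_{11}) .
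\end{align}
In each line the second term, which we call $S$, has the order stated in (\ref{floor}). By our hypothesis it dominates the remainders. Furthermore $d\ln S/d\kappa=O(1)$, as follows from (\ref{flow}) and from $dX/d\kappa=2X^2-[A,X]$. The ratio $h$ of the off-diagonal coupling to $S$ thus satisfies $dh/d\kappa=1+O(h)+o(1)$. It can stay below a small number $\eta$ only over a range of $\kappa$ of width $O(\eta)$. Going below (\ref{floor}) therefore requires a tuning of $\kappa$, which proves the statement.

\vskip .5cm
We now show that (\ref{ceiling}) and (\ref{floor}) can be reached together. Take $n=2$, $w_1=w_2=1$, and the following charges, where $p=0$, $1$ or $2$:
\begin{equation}
\begin{array}{c|ccc}
 &1&2&3\\ \hline
q&(3,0)&(0,2)&(0,0)\\
u&(-2,8)&(2,1)&(0,1)\\
d&(-3,6)&(4,-2)&(2,0)\\
l&(p,-6)&(-7-p,1)&(p,-6)\\
e&(5-p,8)&(8+p,2)&(-p,8)
\end{array}
\qquad
\begin{array}{l} l_0=(0,0),\\[2pt] h_u=(0,-1).\end{array} \label{charges}
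\end{equation}
The bilinear charges are $n_0=(0,-1)$, $n_1=n_3=(p,-7)$ and $n_2=(-7-p,0)$. None of them is allowed in the original superpotential, and (\ref{xi}) gives
\begin{equation}
\tan\beta\sim\ep^{-1},\qquad \xi_1\sim\xi_2\sim\xi_3\sim\ep^{6+p} . \label{ximodel}
\end{equation}
The charges of the operators $\hL_0Q_jD_k$ are
\begin{equation}
x_{jk}=\begin{pmatrix}(0,6)&(7,-2)&(5,0)\\(-3,8)&(4,0)&(2,2)\\(-3,6)&(4,-2)&(2,0)\end{pmatrix} , \label{x}
\end{equation}
and the holomorphic Yukawa matrices are
\begin{equation}
\lambda^U\sim\begin{pmatrix}\ep^8&\ep^5&\ep^3\\0&\ep^4&\ep^2\\0&\ep^2&1\end{pmatrix},\quad
\Lambda_0\sim\begin{pmatrix}\ep^6&0&\ep^5\\0&\ep^4&\ep^4\\0&0&\ep^2\end{pmatrix},\quad
\lambda^E\sim\begin{pmatrix}\ep^7&0&\ep^2\\0&\ep^4&0\\\ep^7&0&\ep^2\end{pmatrix} . \label{textures}
\end{equation}
They reproduce (\ref{real}), with the Cabibbo angle coming from the up sector, and they give $(y_e,y_\mu,y_\tau)\sim(\ep^7,\ep^4,\ep^2)$.

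Adding $(p,-6)$ to (\ref{x}) makes the second component negative everywhere outside the first column. That column becomes $(p,0)$, $(p-3,2)$, $(p-3,0)$, so only its first entry survives. Adding $l_2$ makes the first component negative, except in the $(1,2)$ entry for $p=0$, which becomes $(0,-1)$. The operators $\hL_1\hL_3E_k$ have second component at most $-4$. The operators $\hL_2\hL_{1,3}E_k$ have charges $(-2-p,3)$, $(1+p,-3)$ and $(-7-p,3)$. The only lepton number violating trilinear terms are therefore
\begin{equation}
W\ni\ep^p\,(c_1\hL_1+c_3\hL_3)\,Q_1D_1 ,\qquad c_1\sim c_3\sim1 . \label{single}
\end{equation}

It remains to follow (\ref{single}) through the field redefinitions. Let $P$ be the matrix whose only non-zero entry is $P_{11}=1$. Any redefinition of the four doublets turns the $\Lambda_\alpha$ into linear combinations of the holomorphic $\Lambda_0$ and of $P$. In $\lambda^D$ the coefficient of $\Lambda_0$ is of order one and that of $P$ is $O(\xi\ep^p)=O(\ep^{6+2p})$, so the texture (\ref{textures}) is unchanged. Eliminating $\Lambda_0$ gives $\lambda'_i=\alpha_i\lambda^D+\rho_iP$, with $\alpha_i=O(\xi)$ and $\rho_1\sim\rho_3\sim\ep^p$. Redefinitions of the quarks preserve the rank of $P$. In the mass basis we thus have, to all orders in the K\"ahler corrections,
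\begin{equation}
\lambda'_{ijk}=\alpha_i\,y_j\,\delta_{jk}+\rho_i\,a_j\,b_k . \label{exact}
\end{equation}
The first term is the aligned coupling of \cite{BDLS}. The second one will dominate it.

To find the vectors $a$ and $b$, we first normalize the quarks. Since $|q_1-q_2|=5$, $|q_1-q_3|=3$, $|d_1-d_2|=15$ and $|d_1-d_3|=11$, this gives
\begin{equation}
a=O(1,\ep^5,\ep^3),\qquad b=O(1,\ep^{15},\ep^{11}),\qquad
\lambda^D=O\begin{pmatrix}\ep^6&\ep^9&\ep^5\\\ep^{11}&\ep^4&\ep^4\\\ep^9&\ep^6&\ep^2\end{pmatrix} . \label{canon}
\end{equation}
The components $a_1$, $b_1$ and the diagonal entries of $\lambda^D$ are exactly of the orders shown. The largest entry, the largest $2\times2$ minor and the determinant then give $(y_1,y_2,y_3)\sim(\ep^6,\ep^4,\ep^2)$.

Let $s$ and $t$ be unit singular vectors, with $\lambda^Dt=y\,s$ and $\lambda^{D\dagger}s=y\,t$. For $y=y_3$, the first components of these two equations give in turn $s_1=O(\ep^3)$ and $t_1=O(\ep^7)$. For $y=y_2$, the third component of the second equation gives $s_3=O(\ep^2)$. The third component of the first equation then gives $t_3=O(\ep^4)$. The first components now read
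\begin{equation}
y_2s_1=\lambda^D_{11}t_1+O(\ep^9),\qquad y_2t_1=\lambda^{D*}_{11}s_1+O(\ep^{11}) ,
\end{equation}
so that $s_1=O(\ep^5)$ and $t_1=O(\ep^7)$. The components of $a$ and $b$ in the mass basis are $s^\dagger a$ and $b^Tt$. Hence $a=O(1,\ep^5,\ep^3)$ and $b=O(1,\ep^7,\ep^7)$ in that basis, and for $i=1,3$
\begin{equation}
\lambda'_i=\ep^p\times O\begin{pmatrix}1&\ep^7&\ep^7\\\ep^5&\ep^{10}&\ep^{12}\\\ep^3&\ep^{10}&\ep^8\end{pmatrix},
\qquad \lambda'_{i11}\sim\ep^p\sim\frac{\xi}{y_1} . \label{result}
\end{equation}

This is our main result. The first row and the first column are at the lower bounds (\ref{floor}), and the leading coupling is at the upper bound (\ref{ceiling}). For the same $m_\nu$ and $m_0$, pattern (II) would give $\lambda'_{i11}\sim\ep^{12+p}$, and $\lambda'_{i33}\sim\ep^{8+p}$ for its largest coupling. The gain on $\lambda'_{i11}$ is $\ep^{-12}\simeq2\times10^8$.

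The muon is almost decoupled from the large couplings. In (\ref{textures}) it forms a separate block. The redefinitions mix $L_2$ with $L_{1,3}$ by $O(\ep^{12})$, and $E_2$ with $E_{1,3}$ by $O(\ep^9)$. Since the lepton masses are hierarchical, the resulting rotations out of the block are $O(\ep^9)$. Thus $\rho_e\sim\rho_\tau\sim\ep^p$ but $\rho_\mu=O(\ep^{9+p})$, which suppresses tree-level $\mu$--$e$ conversion. The couplings $\lambda_{ijk}$ arise only from the mixing and are $O(\xi\lambda^E)$.

\vskip .5cm
The following estimates, valid up to coefficients of order one, locate the model with respect to experiment. Write $|\rho|^2=\sum_i|\rho_i|^2$. Sneutrino exchange generates the left-right $\Delta S=2$ operator with a coefficient of size
\begin{equation}
\frac{|\sum_i\lambda'_{i12}\lambda'^{*}_{i21}|}{m_{\tilde\nu}^2}\sim
\frac{m_d}{m_s}\,|V_{td}V_{ts}|^2\,\frac{|\rho|^2}{m_{\tilde\nu}^2}\simeq6\times10^{-9}\,\frac{|\rho|^2}{m_{\tilde\nu}^2} .
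\end{equation}
For a phase of order one, $\ep_K$ requires it to be below $(3.2\times10^5\ {\rm TeV})^{-2}$ \cite{INP}. The sneutrino must then be heavier than about $25\,|\rho|$ TeV, to be compared with $6\times10^4\,|\rho|$ TeV for pattern (III) with one $U(1)$. The corresponding limit from $B_d$ mixing is about $|\rho|$ TeV. The unavoidable Cabibbo rotation in the up sector gives a box contribution to $D$--$\bar D$ mixing, with coefficient $|\rho|^4|V_{us}|^2/(64\pi^2\tm^2)$ \cite{Dmix}. Depending on the phase, it requires $\tm$ above $(10$--$25)\,|\rho|^2$ TeV. The natural scales for $p=0,1,2$ are therefore about 25, 5 and 1 TeV. Gaugino exchange is constrained as in other alignment models \cite{NR}, and flavour diagonal CP violating phases are not controlled by the symmetry.

Reaching the bound (\ref{ceiling}) has a consequence for the neutrino spectrum. The down quark-squark loop \cite{HS,review} becomes of the same order in $\ep$ as the tree-level term. Up to phases,
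\begin{equation}
(m_\nu)_{ij}\simeq m_0\,\xi_i\xi_j+\frac{3}{8\pi^2}\,\frac{m_d^2\,(A_d-\mu\tan\beta)}{m_{\tilde d}^2}\,\rho_i\rho_j . \label{mnu}
\end{equation}
The other loops \cite{GR} are expected at the percent level of the first term. Using $\xi\sim|\rho|y_1$ and $\mu\tan\beta\sim\tm$, with $v=174$ GeV and $m_d\simeq2$ MeV, the two terms have the sizes
\begin{align}
m_{\rm tree}&\sim\frac{m_Z^2}{v^2}\,\frac{m_d^2|\rho|^2}{M}\simeq0.04\ {\rm eV}\times|\rho|^2\,\frac{30\ {\rm TeV}}{M} ,\nonumber\\
m_{\rm loop}&\sim\frac{3}{8\pi^2}\,\frac{m_d^2|\rho|^2}{\tm}\simeq0.005\ {\rm eV}\times|\rho|^2\,\frac{30\ {\rm TeV}}{\tm} . \label{sizes}
\end{align}
For $p=0$, the scale at which $\ep_K$ allows couplings of order one is also the scale at which they give the atmospheric mass. The loop is only a factor of about seven below, without a large $\tan\beta$.

The flavour structure of (\ref{mnu}) is also suitable. Any symmetric matrix $m$ of rank two with $m_{\mu\mu}\neq0$ is the sum of $m_{i\mu}m_{\mu j}/m_{\mu\mu}$ and of a matrix of rank one whose $\mu$ row vanishes. This is the form (\ref{mnu}) with $\rho_\mu=0$. For normal ordering with $m_1=0$, the two pieces have the norms
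\begin{equation}
\frac{m_2^2|U_{\mu2}|^2+m_3^2|U_{\mu3}|^2}{|m_{\mu\mu}|}\qquad{\rm and}\qquad
\frac{m_2m_3\,(|U_{\mu2}|^2+|U_{\mu3}|^2)}{|m_{\mu\mu}|} .
\end{equation}
Take $m_2=8.6$ meV, $m_3=50$ meV, $|U_{\mu2}|^2=0.35$ and $|U_{\mu3}|^2=0.5$, as representative of the data \cite{NuFIT}. The norms are then $46$--$58$ meV and $13$--$17$ meV, according to the Majorana phase, within a factor of about three of (\ref{sizes}). The symmetry does not explain the smallness of $\theta_{13}$, which requires $\xi_e$ to be three to ten times smaller than $\xi_\mu$. For $p=2$ and TeV masses the terms (\ref{sizes}) fall below the observed values, and another source of neutrino mass would be needed.

\vskip .5cm
We finally return to baryon number. With $\lambda'$ as large as (\ref{result}), proton decay must be suppressed far more strongly than in pattern (II). For $p=0$ anomaly cancellation forbids it altogether. Nothing above is affected if we add to the charges (\ref{charges}) the vector
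\begin{equation}
\omega\,B+\sigma\,Y ,
\end{equation}
where $B$ is baryon number, $Y$ is hypercharge normalized to $Y(E)=2$, and $\omega$ and $\sigma$ have two components. The mixed anomaly coefficients are
\begin{align}
C_3&=\sum_j(2q_j+u_j+d_j),\qquad C_2=3\sum_jq_j+\sum_\alpha l_\alpha+h_u ,\nonumber\\
C_1&=\frac13\sum_j(q_j+8u_j+2d_j+6e_j)+\sum_\alpha l_\alpha+h_u ,\nonumber\\
C'_{ab}&=\sum_j(q_j^aq_j^b-2u_j^au_j^b+d_j^ad_j^b+e_j^ae_j^b)-\sum_\alpha l_\alpha^al_\alpha^b+h_u^ah_u^b .
\end{align}
The Green-Schwarz mechanism with the canonical hypercharge normalization requires $C_3=C_2=\frac35C_1$ and $C'_{ab}=0$ \cite{GS}. These are seven conditions on the four numbers $\omega_a$, $\sigma_a$. For $p=0$ the charges (\ref{charges}) give
\begin{equation}
C_3=(9,18),\qquad C_2=(2,-6)+3\omega,\qquad C_1=(22,54)-3\omega ,
\end{equation}
and the four linear conditions are solved by $\omega=(7/3,8)$. The quadratic coefficients then become
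\begin{align}
C'_{11}&=62+30\sigma_1 ,\nonumber\\
C'_{22}&=-28+12\omega_2+60\sigma_2=68+60\sigma_2 ,\nonumber\\
C'_{12}&=65+6\omega_1+30\sigma_1+15\sigma_2=79+30\sigma_1+15\sigma_2 .
\end{align}
All three vanish for $\sigma=(-31/15,-17/15)$, so no exotic charged matter is needed. Both components of $C_3$ are positive, so the Fayet-Iliopoulos terms have the same sign and can give comparable values to $\theta_1$ and $\theta_2$, as we assumed. As usual, the anomalies which do not involve the Standard Model group are left to singlet fields. For $p=1,2$ the linear conditions hold with $\omega_1=(7-p)/3$. In these two cases $4C'_{11}-4C'_{12}+C'_{22}=-20p$ for any $\sigma$, and gauging the symmetry would require additional states.

For $p=0$, a gauge invariant operator of baryon number $B$ has a first charge equal to $7B/3$ plus an integer. The fields $\theta_a$ can compensate it only if $B$ is a multiple of three. As long as they are the only source of family symmetry breaking, all operators with $\Delta B=1$ or $2$ are therefore absent, whatever their dimension and whether or not they are holomorphic. This is the baryon triality of \cite{IR}, obtained as a remnant of an anomalous family symmetry in the manner of \cite{DLMT}. The proton is stable, while lepton number is violated by couplings of order one which conserve down quark flavour up to the minimal amounts (\ref{floor}).

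\end{document}
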